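\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}
\newcommand{\hphi}{\widehat\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Comm}{Comm}

\title{On fibered commensurability of automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fibered commensurability class of an atoroidal fully
irreducible automorphism of a free group $F$ of rank $n$. We show that
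this class always has a unique minimal element, which is an outer
automorphism of a virtually free group containing $F$ with index at
most $6n-6$. Masai and Mineyama had obtained a minimal element under an
asymmetry hypothesis. Our construction identifies the states of an
automaton that have the same language, and this language is a complete
invariant of the class. If only free groups are allowed, there is
either one minimal element or infinitely many, and the latter happens
already in rank 3. Finally, we prove that fibered commensurability of
these automorphisms is decidable.
\end{abstract}

\bigskip

An automorphism of a free group can be raised to a power and restricted
to an invariant subgroup of finite index. Two outer automorphisms are
\emph{commensurable} if these operations make them conjugate. This
notion, known as fibered commensurability, was introduced for surfaces
by Calegari, Sun and Wang \cite{CSW}. They proved that the class of a
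pseudo-Anosov homeomorphism has a unique minimal element, defined on a
2-orbifold and covered by all the members of the class (see also Masai
\cite{Masai}).

We are concerned here with the corresponding problem in $\Out(F_n)$.
The counterparts of pseudo-Anosov maps are the fully irreducible outer
automorphisms, and those that do not come from a surface are exactly
the atoroidal ones \cite{BH}. Masai and Mineyama \cite{MM} showed that
being atoroidal and fully irreducible is a commensurability invariant.
They also obtained a unique minimal element, under an asymmetry
hypothesis on the ideal Whitehead graphs. To our knowledge, the
problem has remained open without that hypothesis.

We solve it for all atoroidal fully irreducible automorphisms, with the
following results.

Every commensurability class has a unique minimal element, provided
that virtually free groups are admitted in the role of 2-orbifolds
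(Theorem~\ref{minimal}). The underlying group $\hF$ contains $F_n$ with
index at most $6n-6$. Torsion cannot be avoided. If $\hF$ has torsion,
then the class has infinitely many elements that are minimal among
automorphisms of free groups (Theorem~\ref{free}), and this is the case
for $a\mapsto b$, $b\mapsto c$, $c\mapsto cac$.

We also give a language-theoretic complete invariant of the class
(Theorem~\ref{invariant}) and an algorithm that decides
commensurability (Theorem~\ref{decide}). As an application, we describe
the fiber-preserving commensurations of every subgroup of $\Aut(F_n)$
that contains the inner automorphisms and an atoroidal fully
irreducible element. Reducible automorphisms, and commensurations that
do not preserve the fiber, are not treated.

The guiding idea comes from Silva and Weil \cite{SW}. They obtain the
largest finite-index extension of a finitely generated subgroup of a
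free group by viewing its Stallings graph as an automaton and
identifying the vertices that have the same language. That language
then classifies subgroups up to finite index. We attach an automaton to
an automorphism instead of a subgroup. Its states are directions in the
attracting $\R$-tree, its letters are real numbers, and its transitions
follow the eigenrays of Gaboriau, Jaeger, Levitt and Lustig
\cite{GJLL}. Unlike \cite{SW}, we use the language of closed paths. The
automaton has no transitions for turning around a branch point, so it
is deterministic whatever symmetries the Whitehead graphs may have. The
essential point is that it is nevertheless connected.

Section~\ref{sec:background} contains the definitions and the known
results that we need. In Section~\ref{sec:main} we construct the
automaton (Section~\ref{sec:automaton}), study its symmetries
(Section~\ref{sec:identify}), and deduce the existence of the minimal
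element (Section~\ref{sec:minimal}), the dichotomy for free groups
(Section~\ref{sec:free}) and the algorithm (Section~\ref{sec:decide}).
Section~\ref{sec:extensions} deals with subgroups of $\Aut(F_n)$.

\section{Automorphisms of free groups and attracting trees}
\label{sec:background}

Let $F$ be a free group of finite rank $n\ge2$. An automorphism of $F$
is \emph{atoroidal} if none of its positive powers fixes a non-trivial
conjugacy class. It is \emph{fully irreducible} if none of its positive
powers preserves the conjugacy class of a proper non-trivial free
factor.

\subsection{Fibered commensurability}

A \emph{pair} $(\Gamma,\psi)$ consists of a group $\Gamma$ and an
automorphism $\psi$ of $\Gamma$, considered up to inner automorphisms.
We require that $\Gamma$ contain a finitely generated non-abelian free
subgroup of finite index, and that it have no non-trivial finite normal
subgroup. The pair is \emph{free} if $\Gamma$ is free. By a theorem of
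Stallings \cite{St68}, this holds if and only if $\Gamma$ is
torsion-free.

The \emph{mapping torus} of the pair is $E=\Gamma\rtimes_\psi\Z$. The
subgroup $\Gamma$ is its \emph{fiber} and the projection $E\to\Z$ is
the \emph{height}. Every finite-index subgroup $E_0$ of $E$ is a
mapping torus with fiber $E_0\cap\Gamma$. A \emph{fibered embedding}
between mapping tori is an injective homomorphism whose image has
finite index and which preserves the sign ($+$, $0$ or $-$) of the
height.

The pair $(\Gamma',\psi')$ \emph{covers} $(\Gamma,\psi)$ if there is a
fibered embedding of the mapping torus of the former in that of the
latter. Equivalently, $\Gamma'$ can be identified with a finite-index
subgroup of $\Gamma$ in such a way that $\psi'$ is the restriction of a
representative of the outer class of $\psi^k$, for some $k\ge1$. Two
pairs are \emph{isomorphic} if there is a surjective fibered embedding
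between their mapping tori, and \emph{commensurable} if some pair
covers both. Intersecting finite-index subgroups shows that
commensurability is an equivalence relation.

\begin{remark}
One may also allow negative exponents $k$. This merges the classes of
$(\Gamma,\psi)$ and $(\Gamma,\psi^{-1})$, and our uniqueness statements
then hold up to inversion.
\end{remark}

\subsection{The attracting tree}

An \emph{arc} in an $\R$-tree is a closed segment that is not a point.
Two arcs \emph{overlap} if their intersection is an arc. A
\emph{direction} at a point $x$ is a germ of arcs issued from $x$. The
number of directions at $x$ is written $\deg(x)$, and $x$ is a
\emph{branch point} if $\deg(x)\ge3$. A \emph{homothety} is a bijection
that multiplies all distances by a constant, its \emph{ratio}.

We use the following standard facts about a free minimal isometric
action of $F$ on an $\R$-tree (see \cite{CM}). Finite-index subgroups
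act minimally. There are two elements with disjoint axes. The only
homothety that commutes with the action is the identity. Finally, if
$s$ is an isometry whose fixed set is non-empty and disjoint from the
axis of $g\in F$, then $sg$ is hyperbolic.

The next statement collects the deeper results that we need.

\begin{proposition}\label{known}
Let $\varphi\in\Aut(F)$ be atoroidal and fully irreducible.
\begin{itemize}
\item[(a)] There is an $\R$-tree $T$, the \emph{attracting tree}, with
a free minimal isometric action of $F$ and a homothety $H$ of ratio
$\lambda>1$ such that $H(gx)=\varphi(g)H(x)$ for all $g\in F$, $x\in T$
{\rm\cite{BFH,GJLL}}. Any two such trees are $F$-equivariantly
homothetic {\rm\cite{LL}}.

\item[(b)] The outer class of $\varphi$ is represented by a train track
map $f$ on a metric graph with at most $3n-3$ edges, whose transition
matrix is primitive with Perron--Frobenius eigenvalue $\lambda$
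{\rm\cite{BH}}. There are a lift $\tilde f$ to the universal cover of
this graph, and an equivariant map $\pi$ from that cover to $T$, such
that $\pi\tilde f=H\pi$ and $\pi$ is isometric on $\tilde f^k(e)$ for
every edge $e$ and every $k\ge0$ {\rm\cite{GJLL}}.

\item[(c)] The sum of $\deg(x)-2$ over the $F$-orbits of branch points
of $T$ is at most $2n-2$ {\rm\cite{GL}}.

\item[(d)] The action is \emph{indecomposable}: for all arcs $I$ and
$J$, there are $g_1,\dots,g_r\in F$ such that the arcs $g_iJ$ cover $I$
and $g_iJ$ overlaps $g_{i+1}J$ for each $i<r$ {\rm\cite{CH}}.

\item[(e)] The stabilizer in $\Out(F)$ of the homothety class of $T$ is
virtually cyclic {\rm\cite{BFH,KL}}. In particular, so is the
centralizer of the class of $\varphi$.

\item[(f)] If $(F',\varphi')$ is a free pair commensurable with
$(F,\varphi)$, then $\varphi'$ is atoroidal and fully irreducible
{\rm\cite{MM}}.
\end{itemize}
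\end{proposition}

\section{The commensurability class of an automorphism $\varphi$}
\label{sec:main}

In this section $\varphi\in\Aut(F)$ is atoroidal and fully irreducible,
$T$ is its attracting tree and $G=F\rtimes_\varphi\Z$. We identify $G$
with the group of homotheties of $T$ generated by $F$ and $H$. An
element of height $k$ has ratio $\lambda^k$.

Let $\calD$ be the set of directions at branch points of $T$. It is not
empty, since $T$ is not a line. We have $\deg(x)\le3(\deg(x)-2)$ at a
branch point, so Proposition~\ref{known}(c) shows that all degrees are
finite and that
\begin{equation}\label{count}
|F\backslash\calD|\le6n-6.
\end{equation}

\subsection{Eigenrays and the automaton of $\varphi$}
\label{sec:automaton}

A point of $T$ is \emph{periodic} if its stabilizer in $G$ is
non-trivial. This stabilizer meets $F$ trivially, so it is infinite
cyclic. The directions at periodic points are also called periodic.
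Since degrees are finite, each of them is fixed by an element of $G$ of
ratio greater than 1. The group $G$ permutes the finite set
$F\backslash\calD$, so all the directions in $\calD$ are periodic.

Let $\delta$ be a direction at $x$, fixed by $h\in G$ of ratio greater
than 1. Every sufficiently short arc $[x,z]$ in the direction $\delta$
satisfies $h^{-1}[x,z]\subset[x,z]$. The union of the arcs $h^j[x,z]$,
$j\ge0$, is then an infinite ray $\rho_\delta$, the \emph{eigenray} of
$\delta$. It is the only $h$-invariant ray in the direction $\delta$.
It does not depend on $h$, because any two choices have a common power.

We say that two periodic directions $\delta$ and $\delta'$, at distinct
points $x$ and $x'$, \emph{face each other} if $x'\in\rho_\delta$ and
$x\in\rho_{\delta'}$.

The automaton $\calA=\calA(\varphi)$ is defined as follows. Its states
are the periodic directions, and its alphabet is $\R_{\ge0}$. For
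$t>0$, we let $\delta\cdot t=\delta'$ if $\delta$ and $\delta'$ face
each other and their base points are at distance $t$. We let
$\delta\cdot0=\delta$ if $\delta\in\calD$. There are no other
transitions.

This automaton is deterministic. Indeed, if $\delta\cdot t$ exists and
$t>0$, it is the direction, at the point of $\rho_\delta$ at distance
$t$ from $x$, that points back towards $x$. Moreover each letter acts
as a partial involution, so every path can be read backwards.

\begin{remark}\label{insensitive}
Periodic points and eigenrays, and hence $\calA$, do not change if $G$
is replaced by a finite-index subgroup.
\end{remark}

Let $J$ be an arc. A point $y$ in the interior of $J$ is \emph{central}
for $J$ if it is periodic and each of the two halves into which it cuts
$J$ lies on an eigenray issued from $y$. The two directions at $y$
along $J$ are then called central for $J$ as well.

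\begin{lemma}\label{central}
There is an arc $J$ whose central points are dense in $J$.
\end{lemma}

\begin{proof}
With the notation of Proposition~\ref{known}(b), let $J=\pi(e)$ for
some edge $e$, and let $I$ be an arc in the interior of $J$. By
primitivity, there is an integer $m$ such that $\tilde f^m(e')$
contains a translate of $e$ for every edge $e'$. If $k\ge m$, the arc
$H^kJ$ is a concatenation of arcs $\pi\tilde f^m(e')$, whose lengths
are bounded independently of $k$. For large $k$ the subarc $H^kI$
contains one of them, and hence it contains $gJ$ for some $g\in F$.

Let $h=g^{-1}H^k$. Then $h^{-1}$ is a contraction that maps $J$ into
$I$, so it has a fixed point $y\in I$. The map $h^{-2}$ sends each of
the two halves of $J$ determined by $y$ into itself. These halves
therefore lie on eigenrays, and $y$ is central.
\end{proof}

\begin{proposition}\label{connected}
The automaton $\calA$ is connected.
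\end{proposition}

\begin{proof}
Let $J$ be as in Lemma~\ref{central}. Its translates under $F$ also
have dense central points. The following observation is immediate from
the definitions.

\begin{itemize}
\item[$(*)$] Let $J_1$ and $J_2$ be translates of $J$, possibly equal.
Let $y_1\ne y_2$ be points of $J_1\cap J_2$, with $y_i$ central for
$J_i$. Then the direction at $y_1$ towards $y_2$ faces the direction at
$y_2$ towards $y_1$.
\end{itemize}

First consider one translate $J_1$. Orient it, and write $y^+$ and
$y^-$ for the forward and backward directions at a central point $y$.
By $(*)$, $y^+$ faces $z^-$ whenever $y<z$. By density, any two forward
central directions face a common backward one, and every backward
central direction faces a forward one. Thus the central directions of
$J_1$ all lie in one connected component $C(J_1)$ of $\calA$.

If $J_1$ and $J_2$ overlap, then $(*)$ and density give
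$C(J_1)=C(J_2)$. If they are arbitrary translates, choose an arc $I$
that overlaps both, and cover it by a chain $g_1J,\dots,g_rJ$ as in
Proposition~\ref{known}(d). The components $C(g_iJ)$ all coincide.
Since the chain is finite, one of its members overlaps $J_1$ and one
overlaps $J_2$. Hence all the translates of $J$ determine the same
component $C$.

Finally, let $\delta$ be any state, based at $x$. An initial arc of
$\rho_\delta$ is covered by finitely many translates of $J$, so one of
them, $J_1$, contains an initial arc $[x,z]$ of $\rho_\delta$. Choose
$y$ strictly between $x$ and $z$ and central for $J_1$. The direction
at $y$ towards $x$ faces $\delta$, and so $\delta\in C$.
\end{proof}

\subsection{Which directions can be identified?}\label{sec:identify}

Let $\calA'=\calA(\varphi')$ be the automaton of a second atoroidal
fully irreducible automorphism. A \emph{similarity} of ratio $c>0$ from
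$\calA$ to $\calA'$ is a bijection $\sigma$ between their sets of
states such that
\[
\sigma(\delta\cdot t)=\sigma(\delta)\cdot(ct)
\]
for all $\delta$ and all $t\ge0$, each side being defined exactly when
the other is. The ratio is determined by $\sigma$, since the label of a
transition is determined by its two ends.

The \emph{language} $L_\delta(\varphi)$ of a state $\delta$ is the set
of words $u$ such that $\delta\cdot u=\delta$. We write $cu$ for the
word obtained by multiplying every letter of $u$ by $c$. The next
argument is the usual one for Stallings graphs \cite{St83}.

\begin{lemma}\label{language}
Let $\delta$ and $\delta'$ be states of $\calA$ and $\calA'$, and let
$c>0$. There is at most one similarity of ratio $c$ mapping $\delta$ to
$\delta'$. It exists if and only if
$L_{\delta'}(\varphi')=cL_\delta(\varphi)$.
\end{lemma}

\begin{proof}
Such a similarity must map $\delta\cdot u$ to $\delta'\cdot cu$. This
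gives the equality of languages and, by Proposition~\ref{connected},
uniqueness.

Conversely, suppose that the languages agree, and let $\bar u$ denote
the reversal of a word $u$. The states $\delta\cdot u$ and $\delta\cdot
v$ are defined and equal if and only if $u\bar v\in L_\delta(\varphi)$,
and similarly in $\calA'$. Therefore $\delta\cdot u\mapsto\delta'\cdot
cu$ is well defined and injective, and $u$ can be read from $\delta$
exactly when $cu$ can be read from $\delta'$. As both automata are
connected, this map is a similarity.
\end{proof}

Let $\hG$ be the group of similarities of $\calA$ to itself, and let
$\hF$ be the subgroup of those of ratio 1. Then $\hF$ is normal and
$\hG/\hF$ embeds in $\R_{>0}$. The group $G$ acts on $\calA$ by
similarities, and $F$ acts freely. So $G\le\hG$ and $G\cap\hF=F$.

\begin{proposition}\label{index}
The group $\hF$ acts freely on the states of $\calA$, and two states
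are in the same orbit if and only if they have the same language.
Equality of languages partitions $F\backslash\calD$ into classes that
all have $[\hF:F]$ elements. In particular, $[\hF:F]\le6n-6$.
\end{proposition}

\begin{proof}
The first statement is Lemma~\ref{language} with $c=1$. Similarities
preserve $\calD$, which is the set of states at which the letter $0$
can be read. Each $\hF$-orbit in $\calD$ is free, so it is the union of
exactly $[\hF:F]$ orbits of $F$. We conclude by \eqref{count}.
\end{proof}

Thus $\hF$ is finitely generated and virtually free. Consequently,
every finite-index subgroup of $F$ contains a characteristic
finite-index subgroup of $\hF$, which is normal in $\hG$.

\begin{lemma}\label{centralizer}
Every finite-index subgroup of $F$ has trivial centralizer in $\hG$.
\end{lemma}

\begin{proof}
We may assume that the subgroup, say $K$, is normal in $\hG$. Then so
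is its centralizer $Z$. Since $K$ has trivial center, $Z\cap\hF$ is
finite.

Let $z\in Z$, let $\delta$ be a state based at $x$, and let $h\in G$
fix $\delta$ and have ratio greater than 1. The conjugates
$h^jzh^{-j}$ lie in $Z$ and have the same ratio as $z$, so there are
finitely many of them. Hence $z$ commutes with $h^j$ for some $j\ge1$,
and $h^j$ fixes $z\delta$. The only fixed point of $h^j$ in $T$ is $x$,
so $z\delta$ is based at $x$. Thus $z$ preserves the base point of
every state.

By Proposition~\ref{connected}, $\delta$ faces some state $\delta'$,
based at a point $x'\ne x$. Then $z\delta$ faces $z\delta'$, which is
based at $x'$ too. So $z\delta$ is the direction at $x$ towards $x'$,
that is, $z\delta=\delta$.
\end{proof}

\begin{proposition}\label{cyclic}
The group $\hG/\hF$ is infinite cyclic.
\end{proposition}

\begin{proof}
Let $S$ be the stabilizer in $\hG$ of some $\delta\in\calD$. By
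Proposition~\ref{index} we have $S\cap\hF=1$, so $S$ is abelian. Since
$\hG$ permutes the finite set $\hF\backslash\calD$, the subgroup $\hF
S$ has finite index in $\hG$.

Let $K$ be a finite-index subgroup of $F$ that is normal in $\hG$.
Conjugation defines a homomorphism $S\to\Out(K)$. By
Lemma~\ref{centralizer}, its kernel is contained in $S\cap K=1$. Now
$S$ contains an element $h\in G$ of positive height, and $h$ induces an
atoroidal fully irreducible automorphism of $K$ by
Proposition~\ref{known}(f). The image of $S$ centralizes the class of
this automorphism, so $S$ is virtually cyclic by
Proposition~\ref{known}(e). It follows that $\hG/\hF$ is a non-trivial
virtually cyclic subgroup of $\R_{>0}$, and hence it is infinite
cyclic.
\end{proof}

Choose an element of $\hG$ of ratio greater than 1 that generates
$\hG/\hF$, and let $\hphi$ be the automorphism of $\hF$ that it
induces. A finite normal subgroup of $\hF$ centralizes a finite-index
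subgroup of $F$, so it is trivial by Lemma~\ref{centralizer}. Therefore
$(\hF,\hphi)$ is a pair. Its mapping torus is $\hG$, and the inclusion
of $G$ in $\hG$ is a fibered embedding.

\subsection{The minimal element of the class}\label{sec:minimal}

We first show that every fibered commensuration comes from a
similarity. Primes denote the objects attached to a second atoroidal
fully irreducible automorphism $\varphi'\in\Aut(F')$.

\begin{lemma}\label{transport}
Let $\alpha\colon G_0\to G'$ be a fibered embedding of a finite-index
subgroup $G_0$ of $G$. There is a unique homothety $u\colon T\to T'$
such that $ugu^{-1}=\alpha(g)$ for all $g\in G_0$. It induces a
similarity $\calA\to\calA'$, and hence a ratio-preserving isomorphism
$\hG\to\hG'$ that extends $\alpha$.
\end{lemma}

\begin{proof}
Write $G_0=K\rtimes\langle h\rangle$, with $K=G_0\cap F$ and $h$ of
positive height. By Proposition~\ref{known}(f), $h$ induces an
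atoroidal fully irreducible automorphism of $K$. Let $G_0$ act on $T'$
through $\alpha$. Then $K$ acts freely and minimally on both $T$ and
$T'$, and $h$ acts on both with ratio greater than 1. By
Proposition~\ref{known}(a), there is a $K$-equivariant homothety
$u\colon T\to T'$.

If $g\in G_0$, then $g^{-1}u^{-1}\alpha(g)u$ is a homothety of $T$ that
commutes with $K$, so it is the identity. For the same reason $u$ is
unique. By Remark~\ref{insensitive}, $u$ matches the periodic points
and the eigenrays of $T$ with those of $T'$. It also matches their
branch points, so it induces a similarity. Conjugation by this
similarity is the required isomorphism.
\end{proof}

\begin{proposition}\label{extend}
Let $E$ be the mapping torus of a pair, and let $E_0$ be a finite-index
subgroup of $E$. Every fibered embedding $j\colon E_0\to\hG$ extends to
a fibered embedding $E\to\hG$.
\end{proposition}

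\begin{proof}
Choose a finite-index normal subgroup $G_0$ of $E$ contained in
$j^{-1}(G)$, and identify it with its image in $G$. For $e\in E$,
conjugation by $e$ is an automorphism of $G_0$ that preserves heights.
By Lemma~\ref{transport} it is realized by a unique homothety $u_e$ of
$T$. By uniqueness, $e\mapsto u_e$ is a homomorphism and $u_e=e$ for
$e\in G_0$. Passing to the induced similarities, we get a homomorphism
$\hat\jmath\colon E\to\hG$ that agrees with $j$ on $G_0$.

If $e\in E_0$, then $j(e)$ and $\hat\jmath(e)$ act in the same way on
$G_0$ by conjugation, so they are equal by Lemma~\ref{centralizer}. The
kernel of $\hat\jmath$ meets $G_0$ trivially. It is thus a finite
normal subgroup of $E$, necessarily contained in the fiber, and hence
trivial. Finally, every element of $E$ has a positive power in $G_0$,
so $\hat\jmath$ preserves the sign of the height.
\end{proof}

\begin{remark}\label{acts}
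Taking $E=E_0=\hG$ and $j$ the identity in this proof, we see that the
action of $\hG$ on $\calA$ is induced by an action on $T$ by
homotheties. A non-trivial element of $\hF$ fixes no arc of $T$
pointwise. Indeed, by Proposition~\ref{known}(d) and
Lemma~\ref{central}, every arc has a periodic point in its interior,
and $\hF$ acts freely on periodic directions.
\end{remark}

\begin{theorem}\label{minimal}
Let $\varphi$ be an atoroidal fully irreducible automorphism of a free
group $F$ of rank $n$.
\begin{enumerate}
\item Every pair commensurable with $(F,\varphi)$ covers $(\hF,\hphi)$.
\item Up to isomorphism, $(\hF,\hphi)$ is the only pair with this
property.
\item The index of $F$ in $\hF$ is at most $6n-6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the mapping torus of a pair commensurable with
$(F,\varphi)$. A common cover provides a finite-index subgroup of $E$
and a fibered embedding of it in $G$. By Proposition~\ref{extend}, $E$
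has a fibered embedding in $\hG$. This proves (1).

Suppose that another pair, with mapping torus $E$, has the same
property. Then $(\hF,\hphi)$ covers it, and we may view $\hG$ as a
finite-index subgroup of $E$. By Proposition~\ref{extend}, the identity
of $\hG$ extends to an injective map $E\to\hG$, so $E=\hG$. This proves
(2). Statement (3) is contained in Proposition~\ref{index}.
\end{proof}

The language of a single state determines the whole class.

\begin{theorem}\label{invariant}
Let $\varphi\in\Aut(F)$ and $\varphi'\in\Aut(F')$ be atoroidal and
fully irreducible, and let $\delta\in\calD$. The following conditions
are equivalent.
\begin{enumerate}
\item $(F,\varphi)$ and $(F',\varphi')$ are commensurable.
\item $L_{\delta'}(\varphi')=cL_\delta(\varphi)$ for some
$\delta'\in\calD'$ and some $c>0$.
\item $(\hF,\hphi)$ and $(\hF',\hphi')$ are isomorphic.
\end{enumerate}
\end{theorem}

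\begin{proof}
If (1) holds, Lemma~\ref{transport} provides a similarity
$\calA\to\calA'$, and (2) follows from Lemma~\ref{language}. If (2)
holds, Lemma~\ref{language} provides a similarity. Conjugation by it is
a ratio-preserving isomorphism $\hG\to\hG'$, which gives (3). If (3)
holds, then $G$ and $G'$ have fibered embeddings in the same mapping
torus, and the intersection of their images is a common cover.
\end{proof}

\subsection{Minimal elements among free groups}\label{sec:free}

Let us call a free pair \emph{free-minimal} if every fibered embedding
of its mapping torus in the mapping torus of a free pair is onto. By
Proposition~\ref{extend}, the free-minimal pairs commensurable with
$(F,\varphi)$ are given by the subgroups of $\hG$ that are maximal
among the finite-index subgroups with torsion-free fiber.

\begin{lemma}\label{torsion}
Suppose that $\hF$ has torsion, and let $N\ge1$. Then $\hF$ has a
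torsion-free subgroup of finite index that is contained in no
torsion-free subgroup of index at most $N$.
\end{lemma}

\begin{proof}
Let $K_0$ be the intersection of $F$ with the finitely many subgroups
of $\hF$ of index at most $N$. Let $s\ne1$ be an element of finite
order in $\hF$. It fixes a point of $T$, and only one by
Remark~\ref{acts}. Since $K_0$ has two elements with disjoint axes, we
can choose $k\in K_0$ whose axis avoids this point. Then $g=sk$ is
hyperbolic, so it has infinite order. A subgroup of index at most $N$
that contains $g$ also contains $k$, and hence $s$. It therefore
suffices to find a torsion-free finite-index subgroup containing $g$.

Let $P$ be the profinite completion of $\hF$, and let $C$ be the
closure of $\langle g\rangle$ in $P$. By Hall's theorem \cite{Hall},
finitely generated subgroups of virtually free groups are separable. So
$\hF$ embeds in $P$ and, as every $\langle g^j\rangle$ is separable,
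$C$ is isomorphic to the profinite completion of $\Z$. In particular
$C$ is torsion-free.

The group $\hF$ has finitely many conjugacy classes of elements of
finite order. Hence the set $X$ of all $P$-conjugates of its
non-trivial torsion elements is compact, and it is disjoint from $C$.
Now $C$ is the intersection of the open subgroups that contain it, and
this family is closed under finite intersections. By compactness, one
of these subgroups is disjoint from $X$. Its intersection with $\hF$
has the required properties.
\end{proof}

\begin{theorem}\label{free}
Let $\varphi\in\Aut(F)$ be atoroidal and fully irreducible. If $\hF$ is
torsion-free, then $(\hF,\hphi)$ is, up to isomorphism, the only
free-minimal pair commensurable with $(F,\varphi)$. Otherwise there are
infinitely many such pairs, and their ranks are unbounded.
\end{theorem}

\begin{proof}
The first statement follows from the description of free-minimal pairs
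given above. Suppose that $\hF$ has torsion, let $N\ge1$, and let $K$
be the subgroup given by Lemma~\ref{torsion}. As $\hF$ has finitely
many subgroups of each index, $K$ is normalized by some $h\in\hG$ of
positive height. Then $K\rtimes\langle h\rangle$ has finite index in
$\hG$. It is contained in a subgroup that is maximal among those with
torsion-free fiber.

This subgroup is the mapping torus of a free-minimal pair, whose fiber
$K'$ contains $K$. Hence $[\hF:K']>N$. Schreier's formula, applied to
$K'\cap F$ in both $K'$ and $F$, shows that $K'$ has rank
$1+(n-1)[\hF:K']/[\hF:F]$. This tends to infinity with $N$.
\end{proof}

\begin{example}
Let $F$ have basis $\{a,b,c\}$ and let
\[
\varphi(a)=b,\qquad\varphi(b)=c,\qquad\varphi(c)=cac.
\]
These three words generate $F$, so $\varphi$ is an automorphism. Its
action $M$ on $H_1(F;\Z)$ has characteristic polynomial $x^3-2x^2-1$.
This polynomial has one real root, which lies between 2 and 3, and two
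complex roots of modulus less than 1. So no power $M^k$, $k\ge1$, has
the eigenvalue $\pm1$. Since $M^k\in GL_3(\Z)$, it has no rational
eigenvalue, and hence no proper non-zero invariant rational subspace.
Thus $\varphi$ is fully irreducible.

If $\varphi$ were not atoroidal, it would be induced by a homeomorphism
of a compact surface with one boundary component \cite[Theorem
4.1]{BH}. As the rank is odd, that surface would be non-orientable. Its
boundary would then be a non-zero homology class, and an eigenvector of
$M$ for the eigenvalue $\pm1$. Therefore $\varphi$ is atoroidal.

The words $b$, $c$ and $cac$ are palindromes, so $\varphi$ commutes
with the automorphism $\iota$ that inverts each generator. It thus
extends to $W=F\rtimes\langle\iota\rangle$, which is the free product
of four groups of order 2. By Theorem~\ref{minimal}, $W$ embeds in
$\hF$. Hence the class of $\varphi$ contains infinitely many
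free-minimal pairs, and no free pair is covered by all the free pairs
in this class.
\end{example}

\subsection{Deciding commensurability}\label{sec:decide}

Conjugacy of atoroidal fully irreducible elements of $\Out(F)$ is
decidable \cite{Sela,Dahmani}. We first extend this to conjugacy up to
powers.

\begin{lemma}\label{powers}
Given atoroidal fully irreducible $\Psi,\Psi'\in\Out(F_m)$, one can
decide whether a positive power of $\Psi$ is conjugate to a positive
power of $\Psi'$.
\end{lemma}

\begin{proof}
The kernel $U$ of the action of $\Out(F_m)$ on $H_1(F_m;\Z/3\Z)$ is
torsion-free, by \cite{BT} and Minkowski's lemma. After taking powers,
we may assume that $\Psi,\Psi'\in U$. Let $\ell$ bound the lengths of
the images of the generators under chosen representatives of $\Psi$ and
$\Psi'$. Their stretch factors are then at most $\ell$.

Suppose that $\Psi$ and a conjugate $\Psi''$ of $\Psi'$ have a common
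positive power. They have the same attracting tree. The stabilizer in
$U$ of its homothety class is torsion-free and virtually cyclic, hence
infinite cyclic. So $\Psi=\Theta^i$ and $\Psi''=\Theta^j$ for some
$\Theta$ and some $i,j\ge1$, and $\Theta$ is atoroidal and fully
irreducible.

By Proposition~\ref{known}(b), the stretch factor $\mu>1$ of $\Theta$
is the spectral radius of a primitive non-negative integer matrix of
size $d\le3m-3$. Some row of this matrix has sum at least 2. By
irreducibility all the rows of its $d$-th power do, so $\mu^d\ge2$.
Therefore $i,j\le(3m-3)\log_2\ell$. It thus suffices to test, for all
$i$ and $j$ in this range, whether $\Psi^j$ is conjugate to
$(\Psi')^i$.
\end{proof}

\begin{theorem}\label{decide}
Given atoroidal fully irreducible automorphisms $\varphi$ and
$\varphi'$ of free groups $F$ and $F'$, of ranks $n$ and $n'$, one can
decide whether $(F,\varphi)$ and $(F',\varphi')$ are commensurable.
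\end{theorem}

\begin{proof}
List the finitely many pairs of subgroups $K\le F$ and $K'\le F'$ that
have the same rank and satisfy $[F:K]\le6n'-6$ and $[F':K']\le6n-6$.
For each of them, find positive powers of $\varphi$ and $\varphi'$ that
preserve $K$ and $K'$, and identify $K$ with $K'$ by choosing bases.
Then apply Lemma~\ref{powers} to the outer classes of the two
restrictions. A positive answer yields a common cover.

Conversely, suppose that the pairs are commensurable. By
Theorem~\ref{invariant} we may identify $\hG'$ with $\hG$. The subgroup
$K=F\cap F'$ satisfies
\[
[F:K]\le[\hF:F']\le6n'-6\quad\text{and}\quad[F':K]\le[\hF:F]\le6n-6,
\]
so $(K,K)$ is in our list. Let $h\in G$ and $h'\in G'$ correspond to
the powers chosen for it. The subgroups $K\rtimes\langle h\rangle$ and
$K\rtimes\langle h'\rangle$ have finite index in $\hG$, so they share
an element of positive height. Its class in $\Out(K)$ is a positive
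power of the classes of both $h$ and $h'$. The test therefore succeeds
for this member of the list.
\end{proof}

\section{Commensurations of extensions of $F$}\label{sec:extensions}

Farb and Mosher \cite{FM} computed the abstract commensurators of
hyperbolic surface-by-free groups in terms of a smallest 2-orbifold
covered by the surface. Our results give a counterpart of that orbifold
for extensions of a free group, as far as fiber-preserving
commensurations are concerned.

Let $\Comm(F)$ be the abstract commensurator of $F$. It consists of the
isomorphisms between finite-index subgroups of $F$, two of them being
identified if they agree on a finite-index subgroup. It contains
$\Aut(F)$, and we identify $F$ with the group of inner automorphisms.

For an atoroidal fully irreducible $\varphi\in\Aut(F)$, let us write
$\hF_\varphi$ and $\hG_\varphi$ for the groups of
Section~\ref{sec:identify}. By Lemma~\ref{centralizer}, conjugation
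embeds them in $\Comm(F)$. By Remark~\ref{insensitive}, they do not
change if $\varphi$ is replaced by a positive power.

\begin{theorem}
Let $F\le E\le\Aut(F)$, and suppose that $E$ contains an atoroidal
fully irreducible automorphism. There is a group $F_E$ with $F\le
F_E\le\Comm(F)$ and $[F_E:F]\le6n-6$ that has the following property.
Let $\alpha\colon E_1\to E_2$ be an isomorphism between finite-index
subgroups of $E$ such that $\alpha(E_1\cap F)=E_2\cap F$. Then $\alpha$
is the conjugation by an element of $\Comm(F)$ that normalizes $F_E$.
In particular, the restriction of $\alpha$ to $E_1\cap F$ extends to an
automorphism of $F_E$.
\end{theorem}

\begin{proof}
Let $F_E$ be the intersection of the groups $\hF_\varphi$, where
$\varphi$ runs over the atoroidal fully irreducible elements of $E$. It
contains $F$, with index at most $6n-6$ by Proposition~\ref{index}.
Every element of $E$ has a positive power in $E_1$ and in $E_2$, so the
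intersection is the same if $\varphi$ runs only over those in $E_1$, or
only over those in $E_2$.

Let $\beta\in\Comm(F)$ be the class of the restriction of $\alpha$ to
$E_1\cap F$. For $e\in E_1$, the elements $\alpha(e)$ and $\beta
e\beta^{-1}$ act in the same way on $E_2\cap F$, so they are equal.

Let $\varphi\in E_1$. The map $\alpha$ conjugates the restriction of
$\varphi$ to $E_1\cap F$ to the restriction of $\alpha(\varphi)$ to
$E_2\cap F$. By Proposition~\ref{known}(f), $\varphi$ is atoroidal and
fully irreducible if and only if $\alpha(\varphi)$ is. In that case,
Lemma~\ref{transport} gives a ratio-preserving isomorphism
$\hG_\varphi\to\hG_{\alpha(\varphi)}$ that agrees with $\alpha$ on
$E_1\cap F$. By the argument of the previous paragraph, it is also the
conjugation by $\beta$. Hence
$\beta\hF_\varphi\beta^{-1}=\hF_{\alpha(\varphi)}$. Taking the
intersection over all such $\varphi$, we obtain $\beta
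F_E\beta^{-1}=F_E$.
\end{proof}

\end{document}
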